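\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\pa}{\partial}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ob}{\overline{\Omega}}

\begin{document}

\title[A short proof of stability for time dependent factors]
{A short proof of Lipschitz stability for time dependent factors in
fractional diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Fujishiro and Kian proved that a time dependent factor in the source or in the
potential of a fractional diffusion equation is determined, with Lipschitz
stability, by the solution at a single point. We derive both of their
theorems, together with the solvability of the forward problems, from one
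contraction argument. Eliminating the unknown factor turns the inverse problem
into a forward problem with a perturbation of rank one, and stability is the
estimate for that forward problem. Neither Gronwall inequalities nor
fractional powers of the elliptic operator are used.
\end{abstract}

\maketitle

\section{Introduction}

Fix $0<\alpha<1$, $T>0$ and a bounded $\CC^2$ domain $\Omega\subset\R^d$ with
$d\le3$, and write $Q=\Omega\times(0,T)$, $\Sigma=\pa\Omega\times(0,T)$. This
paper concerns the problems
\begin{equation}\label{eq1}
\left\{\begin{aligned}
 \pa_t^\alpha u+\A u&=f(t)R(x,t) &&\text{in }Q,\\
 \B_\sigma u&=0 &&\text{on }\Sigma,\\
 u(\cdot,0)&=0 &&\text{in }\Omega
\end{aligned}\right.
\end{equation}
and
\begin{equation}\label{eq2}
\left\{\begin{aligned}
 \pa_t^\alpha v+\A v+f(t)q(x,t)v&=0 &&\text{in }Q,\\
 \B_\sigma v&=0 &&\text{on }\Sigma,\\
 v(\cdot,0)&=v_0 &&\text{in }\Omega.
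\end{aligned}\right.
\end{equation}
The time derivative is that of Caputo,
\[
 \pa_t^\alpha w=\frac{d}{dt}J^{1-\alpha}\bigl(w-w(0)\bigr),\qquad
 J^\beta w(t)=\frac1{\Gamma(\beta)}\int_0^t(t-s)^{\beta-1}w(s)\,ds,
\]
and the spatial operators are
\[
 \A h=-\operatorname{div}(a\nabla h),\qquad
 \B_\sigma h=(1-\sigma)h+\sigma\pa_{\nu_A}h,\qquad
 \pa_{\nu_A}h=a\nabla h\cdot\nu .
\]
The matrix $a=(a_{ij})$ is of class $\CC^1$, symmetric and positive definite
on $\Ob$, $\nu$ is the outer unit normal, and $\sigma\in\CC^2(\pa\Omega)$
takes values in $[0,1]$. All functions are real valued. The inverse problem
asks for $f$, given the solution on $\{x_0\}\times(0,T)$ for one point
$x_0\in\Ob$.

Such equations arise from continuous-time random walks and describe slow
diffusion in heterogeneous media; see Metzler and Klafter \cite{MK}. For the
spread of a pollutant, $f$ is a rate of emission in \eqref{eq1} and a rate of
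reaction in \eqref{eq2}. For fractional calculus we refer to Podlubny \cite{P}.

Fujishiro and Kian \cite{FK} established Lipschitz stability for both
problems, and our purpose is to give a simpler proof. The idea is already
visible for \eqref{eq1}. Put $g=\pa_t^\alpha u(x_0,\cdot)$. If we solve the
equation at $x_0$ for $f$ and substitute the result, we get
\[
 \pa_t^\alpha u+\A u=\bigl(\A u(x_0,t)+g(t)\bigr)\frac{R(x,t)}{R(x_0,t)} .
\]
This is a forward problem whose source is given by the data. We work in a
space on which $h\mapsto\A h(x_0)$ is bounded. There the new term can be
treated exactly like a potential, so the lemma which solves \eqref{eq2} also
bounds $u$, and hence $f$, in terms of $g$.

Section 2 states the theorems and compares the argument with earlier ones.
Section 3 treats the forward problem, and Sections 4 and 5 deduce the two
theorems. Two appendices deal with points about the boundary condition that
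are taken for granted in \cite{FK}.

\section{Main results}

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of
$L^2(\Omega)$, and $\|\cdot\|_p$ for the norm of $L^p(0,T)$. For a Banach
space $Z$ we abbreviate $L^p(0,T;Z)$ to $L^p(Z)$ and $\CC([0,T];Z)$ to
$\CC(Z)$. The space
\[
 D=\{h\in H^2(\Omega);\ \B_\sigma h=0\text{ on }\pa\Omega\}
\]
carries the norm of $H^2(\Omega)$. Constants may always depend on $\Omega$,
$T$, $\alpha$, $a$ and $\sigma$, and they depend on a norm only through an
upper bound for it.

Our hypothesis for \eqref{eq1} is
\begin{equation}\label{H1}
 R\in L^p(D),\qquad 4/\alpha<p\le\infty,
\end{equation}
and our hypothesis for \eqref{eq2} is
\begin{equation}\label{H2}
 v_0\in D,\qquad q\in L^\infty(H^2(\Omega)),\qquad
 \sigma\pa_{\nu_A}q=0\ \text{ on }\Sigma .
\end{equation}
For $f\in L^\infty(0,T)$, Proposition \ref{forward} shows that each problem
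has exactly one solution in $\CC(D)$, and that its Caputo derivative is
continuous on $\Ob$ for almost every $t$. The observations below are therefore
well defined.

\begin{thm}\label{t1}
Assume \eqref{H1}, and suppose that $|R(x_0,t)|\ge\delta>0$ for some
$x_0\in\Ob$ and almost all $t$. Let $u_1,u_2$ solve \eqref{eq1} with factors
$f_1,f_2\in L^\infty(0,T)$, and put
$g=\pa_t^\alpha u_1(x_0,\cdot)-\pa_t^\alpha u_2(x_0,\cdot)$. Then
\[
 \|f_1-f_2\|_p\le C\|g\|_p
 \qquad\text{and}\qquad
 \|g\|_p\le C\|f_1-f_2\|_\infty,
\]
where $C$ depends on $p$, $\delta$ and $\|R\|_{L^p(D)}$. For $p=\infty$ this
is a two-sided estimate.
\end{thm}

\begin{thm}\label{t2}
Assume \eqref{H2}, and let $v_1,v_2$ solve \eqref{eq2} with factors $f_1,f_2$
such that $\|f_i\|_\infty\le M$. Suppose that
$|q(x_0,t)v_2(x_0,t)|\ge\delta>0$ for some $x_0\in\Ob$ and almost all $t$, and
put $g=\pa_t^\alpha v_1(x_0,\cdot)-\pa_t^\alpha v_2(x_0,\cdot)$. Then
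\[
 C^{-1}\|g\|_\infty\le\|f_1-f_2\|_\infty\le C\|g\|_\infty,
\]
where $C$ depends on $M$, $\delta$, $\|q\|_{L^\infty(H^2(\Omega))}$ and
$\|v_0\|_D$.
\end{thm}

These are Theorems 2.1 and 2.2 of \cite{FK} under weaker hypotheses. That
paper requires $p>8/\alpha$, $v_0\in H^4(\Omega)$ with
$\B_\sigma v_0=\B_\sigma\A v_0=0$, and $a\in\CC^2$ unless $\sigma\equiv0$. Two
details of the second statement call for comment. First, \cite{FK} does not
list $v_0$ among the quantities on which $C$ depends. This dependence cannot
be avoided, since multiplying $v_0$ by a large number multiplies $g$ by that
number and preserves the hypotheses. Second, the boundary condition on $q$ is
printed there as $\pa_\nu q=0$ when $\sigma\not\equiv0$. It serves to give
$qD\subset D$, so we read it as a condition on the conormal derivative. Nothing
depends on this reading: Appendix \ref{appA} shows that Theorem \ref{t2} holds
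with no boundary condition on $q$.

The usual method goes back to Sakamoto and Yamamoto \cite[Theorem 4.4]{SY},
who treated $R$ independent of $t$; see the survey \cite{LLY} and, for coupled
systems, BenSalah and Liu \cite{BL}. One first develops a regularity theory in
the domains of fractional powers of the elliptic operator, then derives a
weakly singular integral inequality for $f$, and finally applies a Gronwall
lemma. In \cite{FK} this takes two iteration arguments for the forward
problems, three lemmas of Gronwall type, and a separate chain of estimates for
each theorem.

The closest proof to ours that we know is due to Cen, Shin and Zhou
\cite[Section 3]{CSZ}. They treat the coefficient problem for $\A=-\Delta$,
$q=1$ and piecewise $\CC^1$ factors, and they replace Gronwall's lemma by
exponentially weighted norms. Their proof starts from a separate regularity
result in the domain of a power of the operator greater than $1+d/4$, a space
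which multiplication by a general $q$ as in \eqref{H2} does not preserve. It
then makes two absorption arguments, one for the solution and one for the
coefficient. In the proof below, existence, regularity and stability for both
problems all come from Lemma \ref{key}, and no integral inequality for $f$
appears.

The individual devices are known. The exponential weight, which we share with
\cite{CSZ}, is Bielecki's \cite{Bi}. Eliminating an unknown coefficient by
means of the observation is classical for parabolic equations, see Cannon and
Yin \cite{CY} and Prilepko, Orlovsky and Vasin \cite{POV}, and it is used for
subdiffusion with integral data by Ashurov and Mukhiddinova \cite{AM}. The
eigenfunction representation is that of \cite{SY}, and the equation for
$v_1-v_2$ is the one used in \cite{FK}. What we add is a setting in which the
eliminated problem and the original ones are instances of the same lemma.

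\section{Forward problem}

Both \eqref{eq1} and \eqref{eq2} have the form
\begin{equation}\label{eq3}
 \pa_t^\alpha w+\A w+cw=F,\qquad \B_\sigma w=0,\qquad w(0)=w_0,
\end{equation}
with a potential $c$ such that
\begin{equation}\label{Hc}
 c\in L^\infty(H^2(\Omega)),\qquad \sigma\pa_{\nu_A}c=0\ \text{ on }\Sigma.
\end{equation}
A solution is a function $w\in\CC(D)$ satisfying the integrated equation
$w=w_0+J^\alpha(F-\A w-cw)$ in $L^2(\Omega)$. To evaluate \eqref{eq3} at a
point we use the Banach space
\[
 X=\{h\in D;\ \A h\in\CC(\Ob)\},\qquad
 \|h\|_X=\|h\|_D+\max_{\Ob}|\A h| .
\]

\begin{prop}\label{forward}
Let $4/\alpha<p\le\infty$, $F\in L^p(D)$ and $w_0\in D$, and assume
\eqref{Hc}. Then \eqref{eq3} has exactly one solution. It satisfies
$w(t)\in X$ for $t>0$ and
\[
 \|w\|_{\CC(D)}\le C\bigl(\|w_0\|_D+\|F\|_{L^p(D)}\bigr).
\]
If $w_0=0$, then $w\in\CC(X)$ and $\|w\|_{\CC(X)}\le C\|F\|_{L^p(D)}$. Here $C$
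depends on $p$ and $\|c\|_{L^\infty(H^2(\Omega))}$.
\end{prop}

\subsection{Preliminary}
We use three standard facts.

\smallskip
(a) The operator $\A$ with domain $D$ is selfadjoint and nonnegative in
$L^2(\Omega)$, and $\|h\|_D\le C(\|h\|+\|\A h\|)$ on $D$. See
\cite[Section 2.4]{G} for $\sigma\equiv0$ or $\sigma>0$, and \cite{T} or
Appendix \ref{appB} for the remaining $\sigma$. As $D$ is compactly embedded
in $L^2(\Omega)$, there is an orthonormal basis $(\phi_n)$ with
$\A\phi_n=\lambda_n\phi_n$ and $\lambda_n\ge0$.

\smallskip
(b) For $d\le3$ one has $H^2(\Omega)\subset\CC(\Ob)$, the product estimate
$\|hk\|_{H^2}\le C\|h\|_{H^2}\|k\|_{H^2}$, and Agmon's inequality
\begin{equation}\label{agmon}
 \max_{\Ob}|h|\le C\|h\|^{1/4}\|h\|_{H^2}^{3/4};
\end{equation}
see \cite[Theorems 4.12, 4.39 and 5.8]{AF}. Since
\begin{equation}\label{leibniz}
 \B_\sigma(ch)=c\,\B_\sigma h+\sigma h\,\pa_{\nu_A}c,
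\end{equation}
condition \eqref{Hc} makes multiplication by $c(t)$ bounded on $D$, uniformly
in $t$.

\smallskip
(c) The Mittag-Leffler function
$E_{\alpha,\beta}(z)=\sum_{j\ge0}z^j/\Gamma(\alpha j+\beta)$ satisfies
\begin{equation}\label{ML}
 |E_{\alpha,\beta}(-x)|\le\frac{C}{1+x},\qquad x\ge0,\quad\beta\in\{\alpha,1\};
\end{equation}
see \cite[Theorem 1.6]{P}. For $\lambda\ge0$ and $G\in L^1(0,T)$, the only
integrable solution of $y=y_0+J^\alpha(G-\lambda y)$ is
\[
 y=E_{\alpha,1}(-\lambda t^\alpha)y_0+k_\lambda*G,\qquad
 k_\lambda(t)=t^{\alpha-1}E_{\alpha,\alpha}(-\lambda t^\alpha),
\]
where $k*G(t)=\int_0^tk(t-s)G(s)\,ds$; see \cite{GM}.

\smallskip
Define
\[
 S(t)h=\sum_nE_{\alpha,1}(-\lambda_nt^\alpha)(h,\phi_n)\phi_n,\qquad
 K(t)h=\sum_nk_{\lambda_n}(t)(h,\phi_n)\phi_n .
\]
By (c), applied to each Fourier coefficient, a function $w\in\CC(D)$ solves
\eqref{eq3} if and only if
\begin{equation}\label{duhamel}
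 w=Sw_0+K*(F-cw).
\end{equation}

\subsection{Intermediate results}

\begin{lem}\label{kernel}
For $h\in D$ the map $t\mapsto K(t)h$ is continuous from $(0,T]$ to $X$, and
\[
 \|K(t)h\|_X\le C_0\,t^{\alpha/4-1}\|h\|_D .
\]
\end{lem}

\begin{proof}
By \eqref{ML}, $|k_\lambda(t)|\le Ct^{\alpha-1}$ and
$(1+\lambda)|k_\lambda(t)|\le Ct^{-1}$ on $(0,T]$. For
$\varphi\in L^2(\Omega)$, fact (a) then gives
\[
 \|K(t)\varphi\|\le Ct^{\alpha-1}\|\varphi\|,\qquad
 \|K(t)\varphi\|_D\le Ct^{-1}\|\varphi\|,
\]
and $K(t)\varphi$ is continuous in $D$ for $t>0$ by dominated convergence.
From \eqref{agmon} we get
$\max|K(t)\varphi|\le Ct^{\alpha/4-1}\|\varphi\|$. Now take $\varphi=h$ and
$\varphi=\A h$, and use $\A K(t)h=K(t)\A h$ and (a).
\end{proof}

The condition $p>4/\alpha$ says exactly that $t^{\alpha/4-1}\in L^{p'}(0,T)$,
where $1/p+1/p'=1$. By H\"older's inequality, therefore,
\begin{equation}\label{holder}
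 G\mapsto K*G\quad\text{is bounded from }L^p(D)\text{ to }\CC(X).
\end{equation}
(Continuity in $t$ follows from the continuity of translations in $L^r$, for
any finite $r\in(4/\alpha,p]$.)

\begin{lem}\label{key}
Let $4/\alpha<p\le\infty$. Let $B(t):X\to D$ be linear maps such that $B(t)h$
is measurable in $t$ for each $h$, and $\|B(t)h\|_D\le b(t)\|h\|_X$ with
$b\in L^p(0,T)$. Then for every $G\in L^{p/2}(D)$ the equation
\[
 w=K*(Bw+G)
\]
has exactly one solution $w\in L^p(X)$, and
$\|w\|_{L^p(X)}\le C\|G\|_{L^{p/2}(D)}$, where $C$ depends on $p$ and
$\|b\|_p$.
\end{lem}

\begin{proof}
By dominated convergence we can fix $\tau>0$ so large that
$\varepsilon=C_0\|e^{-\tau t}t^{\alpha/4-1}\|_{p'}$ satisfies
$\varepsilon\|b\|_p\le1/2$. Give $L^p(X)$ the equivalent norm
$N(w)=\|e^{-\tau t}w\|_{L^p(X)}$. Since $1+1/p=1/p'+2/p$, Lemma \ref{kernel}
and the inequalities of Young and H\"older yield
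\[
 N\bigl(K*(Bw+G)\bigr)
 \le\varepsilon\|e^{-\tau t}(Bw+G)\|_{L^{p/2}(D)}
 \le\tfrac12N(w)+\varepsilon\|G\|_{L^{p/2}(D)} .
\]
Thus the affine map $w\mapsto K*(Bw+G)$ is a contraction, and its fixed point
satisfies $N(w)\le2\varepsilon\|G\|_{L^{p/2}(D)}$.
\end{proof}

\subsection{Proof of Proposition \ref{forward}}
By (a), \eqref{ML} and dominated convergence, $Sw_0$ lies in $\CC(D)$ with
norm at most $C\|w_0\|_D$. For $t>0$, \eqref{ML} also gives
$\A S(t)w_0=S(t)\A w_0\in D$, so $S(t)w_0\in X$. In terms of $z=w-Sw_0$,
equation \eqref{duhamel} reads
\[
 z=K*(-cz+G),\qquad G=F-cSw_0\in L^p(D).
\]
By \eqref{holder}, any solution $z\in L^p(D)$ belongs to $\CC(X)$. Lemma
\ref{key} with $B(t)h=-c(t)h$ therefore gives existence and uniqueness, and
together with \eqref{holder} it gives $\|z\|_{\CC(X)}\le C\|G\|_{L^p(D)}$.
Both estimates follow. \qed

\section{Proof of Theorem \ref{t1}}

The theorem is the case $c=0$, $w=u_1-u_2$, $f=f_1-f_2$ of the next statement.

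\begin{prop}\label{inverse}
Assume \eqref{H1}, \eqref{Hc} and $|R(x_0,t)|\ge\delta>0$ for almost all $t$.
Let $f\in L^\infty(0,T)$, let $w$ solve \eqref{eq3} with $F=fR$ and $w_0=0$,
and put $g=\pa_t^\alpha w(x_0,\cdot)$. Then
\[
 \|f\|_p\le C\|g\|_p\qquad\text{and}\qquad\|g\|_p\le C\|f\|_\infty,
\]
where $C$ depends on $p$, $\delta$, $\|R\|_{L^p(D)}$ and
$\|c\|_{L^\infty(H^2(\Omega))}$.
\end{prop}

\begin{proof}
The functionals $\ell_th=\A h(x_0)+c(x_0,t)h(x_0)$ are uniformly bounded on
$X$, and the equation at $x_0$ is
\begin{equation}\label{point}
 f(t)R(x_0,t)=g(t)+\ell_tw(t).
\end{equation}
Proposition \ref{forward} gives $\|w\|_{\CC(X)}\le C\|f\|_\infty$, whence
$\|g\|_p\le C\|f\|_\infty$.

Put $\rho(t)=R(\cdot,t)/R(x_0,t)$, so that
$\|\rho\|_{L^p(D)}\le\delta^{-1}\|R\|_{L^p(D)}$. By \eqref{point} we have
$fR=(g+\ell_tw)\rho$, and \eqref{duhamel} becomes
\[
 w=K*(Bw+g\rho),\qquad B(t)h=(\ell_th)\rho(t)-c(t)h .
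\]
Lemma \ref{key} applies with $b(t)=C(1+\|\rho(t)\|_D)$ and gives
\[
 \|w\|_{L^p(X)}\le C\|g\rho\|_{L^{p/2}(D)}\le C\|g\|_p .
\]
Returning to \eqref{point}, we find
$\delta\|f\|_p\le\|g\|_p+C\|w\|_{L^p(X)}\le C\|g\|_p$.
\end{proof}

\section{Proof of Theorem \ref{t2}}

The difference $w=v_1-v_2$ solves \eqref{eq3} with
\[
 w_0=0,\qquad c=f_1q,\qquad F=(f_2-f_1)R,\qquad R=qv_2 .
\]
By (b) and Proposition \ref{forward}, $\|R\|_{L^\infty(D)}\le C\|v_0\|_D$,
where $C$ depends on $M$ and $\|q\|_{L^\infty(H^2(\Omega))}$. By hypothesis
$|R(x_0,t)|\ge\delta$. Proposition \ref{inverse} with $p=\infty$ gives both
inequalities. \qed

\appendix

\section{Removing the boundary condition on $q$}\label{appA}

We show that Theorem \ref{t2} remains true without the last condition in
\eqref{H2}. Multiplication by $q$ then need not preserve $D$, a situation not
covered by the proof in \cite{FK}. Let $Y\supset D$ be the space of all
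$h\in H^2(\Omega)$ such that $\B_\sigma h=\sigma\psi$ for some
$\psi\in L^3(\pa\Omega)$. Choose $\psi=0$ where $\sigma=0$, and set
$\|h\|_Y=\|h\|_{H^2}+\|\psi\|_{L^3(\pa\Omega)}$. By \eqref{leibniz} and the
trace embedding $H^1(\Omega)\to L^3(\pa\Omega)$,
\[
 \|ch\|_Y\le C\|c\|_{H^2}\|h\|_D,\qquad c\in H^2(\Omega),\ h\in D.
\]
It suffices to prove Lemma \ref{kernel} for $h\in Y$ in the form
\begin{equation}\label{kernelY}
 \|K(t)h\|_X\le Ct^{\alpha/6-1}\|h\|_Y .
\end{equation}
Indeed, the remaining proofs then apply with $p=\infty$ and $\alpha/6$ in
place of $\alpha/4$, when $F$, $G$, $R$, $\rho$ and $B(t)$ take their values
in $Y$.

Let $0<s\le1$, take $\varphi\in L^2(\Omega)$ with $\|\varphi\|_{L^1}\le1$, and
put $z=e^{-s\A}\varphi$. Since $z\in D$, we have $z\,\pa_{\nu_A}z\le0$ on
$\pa\Omega$. Green's formula shows that
$\int_\Omega(z^2+\eta^2)^{1/2}dx$ is nonincreasing in $s$ for each $\eta>0$,
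so $\|z\|_{L^1}\le1$. By \eqref{agmon}, the operator
$e^{-s\A}:L^2\to L^\infty$ has norm at most $Cs^{-3/4}$. Duality gives
$\|z\|\le Cs^{-3/4}$ and
\[
 \|z\|_{H^1}^2\le C(\A z+z,z)\le Cs^{-1}\|e^{-s\A/2}\varphi\|^2\le Cs^{-5/2}.
\]
The trace theorem in $W^{1,1}(\Omega)$, applied to $|z|^{3/2}$, now yields
\[
 \int_{\pa\Omega}|z|^{3/2}\,dS\le C\|z\|_{L^1}^{1/2}\|z\|_{H^1}\le Cs^{-5/4}.
\]
For $h\in Y$ we have $z\,\pa_{\nu_A}h-h\,\pa_{\nu_A}z=\psi z$ on $\pa\Omega$.
Hence
\[
 |(\A e^{-s\A}h,\varphi)|=|(h,\A z)|
 =\Bigl|(\A h,z)+\int_{\pa\Omega}\psi z\,dS\Bigr|\le Cs^{-5/6}\|h\|_Y .
\]
Take the supremum over $\varphi$. Since $\|\A e^{-s\A}h\|_D\le C\|h\|$ for
$s\ge1$, we obtain
\begin{equation}\label{heat}
 \|e^{-s\A}h\|_X\le C(1+s^{-5/6})\|h\|_Y,\qquad s>0.
\end{equation}
Finally, $E_{\alpha,1}(-x)=\int_0^\infty M_\alpha(r)e^{-rx}\,dr$, where the
Wright function $M_\alpha$ is a probability density on $(0,\infty)$ with
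finite moments of all positive orders \cite[Appendix F]{M}. Differentiating in
$x$ gives
\[
 K(t)h=\alpha t^{\alpha-1}\int_0^\infty rM_\alpha(r)\,e^{-rt^\alpha\A}h\,dr .
\]
Inserting \eqref{heat} proves \eqref{kernelY}, and continuity in $t>0$ follows
by dominated convergence.

\section{Elliptic regularity when $\sigma$ has zeros}\label{appB}

Fact (a) is quoted as known in \cite{FK}. If $\sigma$ vanishes on part of the
boundary, the boundary condition can degenerate; Taira \cite{T} treats this
case for smooth data. For completeness we reduce it, under our regularity
assumptions, to the case $\sigma>0$.

For $h\in D$ the vector $(h,\pa_{\nu_A}h)$ is a multiple of $(\sigma,\sigma-1)$
at almost every boundary point. By Green's formula, $\A$ is therefore
symmetric and nonnegative on $D$, and $\|h\|_{H^1}\le C\|\A h+h\|$ with $C$
independent of $\sigma$. It remains to show that $\A+1:D\to L^2(\Omega)$ is
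onto. This gives selfadjointness, and the open mapping theorem then gives the
estimate in (a).

Let $F\in L^2(\Omega)$ and $0<\eta<1$. Put
$\sigma_\eta=\sigma+\eta(1-\sigma)$ and $m=1/\sigma_\eta\ge1$, and let
$h\in H^2(\Omega)$ solve the Robin problem
\[
 \A h+h=F\ \text{ in }\Omega,\qquad
 \pa_{\nu_A}h+(m-1)h=0\ \text{ on }\pa\Omega .
\]
As $\sigma\ge0$ is of class $\CC^2$, Taylor's formula gives
$|\nabla\sigma|^2\le C\sigma$ on $\pa\Omega$, so $|\nabla m|^2\le Cm^3$. Here
and below $C$ is independent of $\eta$. In the usual proof of the $H^2$
estimate by tangential difference quotients \cite[Section 9.6]{Br}, $m$ enters
only through the boundary terms $\int\zeta^2\,\pa(j(m-1)h)\,\pa h$ on the left
side. In these terms $\zeta$ is a cutoff, $j>0$ is the $\CC^1$ surface density
of a flattening chart, and $\pa$ is a tangential derivative. Completing the
square and using $mh=h-\pa_{\nu_A}h$, we get
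\begin{align*}
 \pa(j(m-1)h)\,\pa h
 &=jm|\pa h|^2+\pa(jm)\,h\,\pa h-\pa(jh)\,\pa h\\
 &\ge-C(m^2h^2+|\pa h|^2)\ge-C(h^2+|\nabla h|^2).
\end{align*}
The trace inequality
$\int_{\pa\Omega}k^2\,dS\le C\|k\|\,\|k\|_{H^1}$ and the bound
$\|h\|_{H^1}\le C\|F\|$ then give
\[
 \|h\|_{H^2}^2\le C\|F\|^2+C\int_{\pa\Omega}(h^2+|\nabla h|^2)\,dS
 \le C\|F\|^2+C\|F\|\,\|h\|_{H^2}.
\]
Thus $h$ stays bounded in $H^2(\Omega)$ as $\eta\to0$. Any weak limit point
belongs to $D$ and solves $\A h+h=F$.

\end{document}
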